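\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Tie-Breaking With Unqualified Agents:\\ An Impossibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A priority structure is \textit{solvable} if some strategy-proof mechanism always selects a stable match that no other stable match Pareto dominates.
Under two conditions on ties, Ehlers and Westkamp (2018) show that at most three types of structures are solvable.
Deferred Acceptance solves the first and Top Trading Cycles solves the second.
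They leave undecided the third, task allocation with unqualified agents.
I prove that it is not solvable in any market with seven or more agents, which completes their characterization for these markets.
Five agents suffice if two objects treat everyone equally.
The proof shows that an activation rule, adapted from Doe's (2024) algorithm for binding agreements, is forced on every candidate mechanism.
The same rule yields a solution when at most three agents are ever unqualified.
\end{abstract}

\section{Introduction}

Many allocation rules say only who comes last.
An office that rotates its staff may let an employee keep his post only if no colleague wants it.
A manager may give a task to the one untrained worker only if no trained worker asks for it.
In both cases each object puts at most one agent at the bottom and treats the others as equals.

A designer in such a market has to break many ties.
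She would like to respect the priorities, to waste no welfare beyond what they require, and to make truthful reporting a dominant strategy.
If some mechanism does all three, the priority structure is \textit{solvable}.

\citet{EW} ask which structures are solvable.
Under two conditions on ties, they narrow the answer to three types.
The first has no ties and is solved by Deferred Acceptance (DA).
In the second, each object puts at most one agent at the top, and Top Trading Cycles (TTC) is a solution.
The third is the type described above, which they call \textit{task allocation with unqualified agents} (TAU).
They show that TAU has no strongly group strategy-proof solution, but they do not decide whether it has a strategy-proof one.

There is reason to think that it might.
\citet{YZ} find a solution for job rotation, where every position has one occupant and every employee must take a position.
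Moreover, a strategy-proof mechanism has a great deal of freedom.
It may use any part of one agent's report to break ties among the others.

My main result is that TAU is not solvable (Theorem~\ref{thm:main}).
The obstruction consists of five agents who are each unqualified for some object, together with two objects for which all five are qualified.
Every stable and strategy-proof mechanism then sometimes leaves two agents who would like to swap and could do so without violating any priority.
Under the conditions of Ehlers and Westkamp, it follows that a market with at least seven agents is solvable exactly when it is of one of the first two types (Corollary~\ref{cor:char}).
Some markets with four to six agents remain open, and I list them in Section~\ref{sec:future}.

The proof builds on an idea that \citet{Doe} developed for markets with binding agreements.
In his algorithm a worker stays with his initial firm until another worker's proposal activates him.
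Activations travel along chains, and a later stage carries out the exchange cycles that remain.
I treat an object for which an agent is unqualified as his initial partner.
A strategy-proof mechanism cannot repair exchange cycles afterward, so it has to prevent them.
This turns activation into a necessary condition: an activated agent must lose the ties that his activator lost.
I then build chains of activations that no mechanism can respect all at once.

Section~\ref{sec:example} illustrates activation with three agents, and Section~\ref{sec:model} sets out the model.
Section~\ref{sec:proof} proves the impossibility.
Section~\ref{sec:scope} examines its scope and gives the positive result.
Related work is discussed in Section~\ref{sec:conclusion}.

\section{A Motivating Example}\label{sec:example}

The following example shows why neither a fixed tie-breaking order nor a round of trading solves the problem.

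\begin{example}\label{ex}
There are three agents and two objects, $c$ and $a_1$.
All agents are tied at $c$.
Agent $1$ is unqualified for $a_1$, so he may hold it only if nobody else would rather have it.
The agents list their acceptable objects as follows:
\[
1:(a_1,c),\qquad 2:(c),\qquad 3:(c,a_1).
\]
Run the DA and break ties in favor of the smaller index.
Agent $3$ loses $c$ to agent $2$ and takes $a_1$ from agent $1$.
Agent $1$ then takes $c$ from agent $2$.
In the end, agents $1$ and $3$ each prefer the other's object, and their swap would violate no priority.
\end{example}

Suppose the designer carries out such swaps after the DA.
Then agent $3$ receives $c$.
But if he lists only $c$, then agent $1$ stays at $a_1$ and agent $2$ keeps $c$.
An agent $3$ who wants only $c$ therefore gains by pretending to want $a_1$ as well.

The alternative is to stop the cycle from forming.
Once agent $3$ has applied to $a_1$, let agent $1$ lose the tie at $c$.
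Agent $2$ then receives $c$, agent $3$ receives $a_1$, and no improvement is possible.
Strategy-proofness requires that agent $1$ also lose $c$ when he lists it first.
The tie between agents $1$ and $2$ is thus decided by where agent $3$ goes.

This rule works for three agents (Theorem~\ref{thm:three}).
The main theorem shows that with five agents and a second object like $c$, no rule works.

\section{Model}\label{sec:model}

There are finite sets of agents and objects, with one copy of each object.
Every object $o$ has a complete and transitive priority order $\succsim_o$ over the agents.
These orders form the \textit{priority structure}, which is fixed and known.

Each agent has strict preferences and reports a list of acceptable objects, best first.
He prefers receiving nothing to any unlisted object.\footnote{If a mechanism also reads the ranking of unacceptable objects, fix one such ranking for each list. The proofs are unchanged.}
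A \textit{match} gives each agent at most one object and each object to at most one agent.
An agent \textit{desires} an object if he lists it and prefers it to what he receives.

\subsection{Solvability}

\begin{definition}
A match is \textit{stable} if no agent receives an unlisted object, and every object that an agent desires is held by an agent of weakly higher priority.
It is \textit{constrained efficient} if it is stable and no stable match Pareto dominates it.
\end{definition}

In particular, a stable match leaves no desired object unassigned.
A \textit{stable swap} at a stable match is a pair of agents who desire each other's objects and whose exchange produces another stable match.
A constrained efficient match has no stable swap.

A \textit{mechanism} maps each profile of reports to a match.
It is stable, or constrained efficient, if all of its matches are.
It is \textit{strategy-proof} if no agent ever gains by misreporting.

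\begin{definition}
A priority structure is \textit{solvable} if it admits a strategy-proof and constrained efficient mechanism.
\end{definition}

Fix the reports of everyone but $x$.
The \textit{menu} of $x$ is the set of objects he obtains under some report.
A strategy-proof mechanism that never assigns unlisted objects gives $x$ the first object on his list that lies in his menu, and nothing if there is none.
Conversely, any mechanism with this property is strategy-proof.
I use this standard description throughout \citep{Hammond}.

\subsection{Three Types of Priority Structures}

A priority structure is \textit{strict} if it has no ties.
It is of type \textit{HET} (house allocation with existing tenants) if at each object all agents are tied, except that one agent may be above the rest.
It is of type \textit{TAU} if at each object all agents are tied, except that one agent may be below the rest.

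In a TAU structure, an agent below the rest is \textit{unqualified} for the object, and I call the object a \textit{home} of that agent.
Everyone else is \textit{qualified} for it.
An agent may have several homes or none.
An object that is nobody's home is \textit{common}.

The existing classification uses two conditions:
\begin{enumerate}
\item[(A)] Either there are no ties, or four agents are tied at some object.
\item[(B)] If $x\succ_o y$ at some object $o$, then $y\succ_{o'}x$ at some object $o'$.
\end{enumerate}

\begin{known}[\citealp{EW}, Theorem 1]
A solvable priority structure that satisfies (A) and (B) is strict, HET, or TAU.
\end{known}

Strict structures are solved by the agent-proposing DA \citep{GS,DF,Roth}.
HET structures are solved by the TTC with ties broken in advance.
That mechanism is strategy-proof and Pareto efficient, and it never leaves an agent desiring an object at which he is first \citep{SS,AS99,AS03}.

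\subsection{Connection to Binding Agreements}

In the Propose stage of \citet{Doe}, a worker under contract makes no proposals until his firm has an alternative she prefers to him.
Doe models tenure by moving the worker to the bottom of his firm's ranking, so that any proposal would release him.

A home ranks its unqualified agent in the same way.
An agent who lists his home first stays there until someone else applies to it, and only then competes for other objects.
Unlike Doe's worker, he has no right to return.
I borrow the terms \textit{inactive} and \textit{activate} from that algorithm.
My definitions, however, apply to an arbitrary mechanism, which need not involve proposals at all.

\section{A Proof of Impossibility: Chains of Activations}\label{sec:proof}

The main result concerns any priority structure that contains a certain configuration.

\begin{theorem}\label{thm:main}
Suppose there are a set $X$ of five agents and seven distinct objects $c$, $d$, and $a_x$ for $x\in X$, such that
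\begin{enumerate}
\item the members of $X$ are tied at $c$ and at $d$; and
\item each $x\in X$ has strictly lower priority at $a_x$ than the other four.
\end{enumerate}
Then every stable and strategy-proof mechanism leaves a stable swap at some profile.
This holds even if the members of $X$ may report only lists of at most four of these objects and all other agents report the empty list.
\end{theorem}

For the proof, suppose that some stable and strategy-proof mechanism on this restricted domain never leaves a stable swap.
Lemmas~\ref{lem:act}--\ref{lem:favor} concern this mechanism.
I first show that it obeys an activation rule and that two agents must be at the bottom of its tie-breaking.
I then use those two agents to force incompatible decisions about a tie between two others.
The lemmas, and the results of Section~\ref{sec:scope}, are proved in Appendix~\ref{app}.

\subsection{Activation}

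Call $c$ and $d$ the \textit{seats}, and call $a_x$ the home of $x$.
An agent is \textit{shut out} if his menu contains no seat.
Whether he is shut out depends only on the reports of the others.

Agent $x$ is \textit{inactive} if he reports $(a_x)$.
For $T\subseteq X$, \textit{market $T$} consists of the profiles at which every agent in $X\setminus T$ is inactive.
I use three consequences of stability, often without comment.

\begin{remark}\label{rem}
(a) If an agent desires an object that only one other agent lists, then that other agent receives it.
(b) If two agents each list the seats in their first two positions, then both seats are assigned.
(c) Suppose $x$ is inactive and $u$ is the only other agent who lists $a_x$. Then $u$ receives $a_x$ or something he prefers.
\end{remark}

\begin{definition}
Fix the reports of everyone but $x$.
Agent $u\ne x$ \textit{activates} $x$ if $u$ is the only agent other than $x$ who lists $a_x$, he lists both seats above $a_x$, and he receives $a_x$ when $x$ is inactive.
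\end{definition}

\begin{lemma}\label{lem:act}
If $u$ activates $x$, then the menu of $x$ contains none of $c$, $d$, and $a_x$.
\end{lemma}

The reason is the one in Example~\ref{ex}.
If $x$ could obtain a seat, he could list it just below his home, and he and $u$ would then have a stable swap.

Any agent who is shut out can choose to list the home of a newcomer.
Lemma~\ref{lem:act} therefore restricts the mechanism even at profiles where nobody is activated.

\begin{lemma}\label{lem:entry}
Let $u\neq x$, and suppose no agent other than $x$ and $u$ lists $a_x$.
If $u$ is shut out when $x$ is inactive, then $u$ is also shut out when $x$ reports one or both seats followed by $a_x$.
\end{lemma}

\subsection{The Bottom Two Agents}

A \textit{triple} is a set of three members of $X$.
A \textit{full report} lists the two seats, in either order, followed by one home.
It is \textit{internal} to a triple if that home belongs to a member of the triple.

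\begin{definition}
Agent $v$ is \textit{last} in a triple $T\ni v$ if he is shut out in market $T$ whenever the other two members make internal full reports.
\end{definition}

When three agents compete for two seats, one of them goes without.
In principle the mechanism could choose that agent differently in each triple, and could let the choice depend on the listed homes.
The next lemma removes most of this freedom.

\begin{lemma}\label{lem:bottom}
There are distinct agents $\ell,k\in X$ with the following properties.
\begin{enumerate}
\item[(i)] Agent $\ell$ is last in every triple that contains him.
\item[(ii)] Agent $k$ is last in every triple that contains him and does not contain $\ell$.
\item[(iii)] Agent $\ell$ is shut out in market $\{x,z,\ell\}$ if $x$ makes an internal full report that starts with $c$, and $z$ reports $d$ followed by one or two homes of members of this triple.
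\end{enumerate}
\end{lemma}

The proof compares triples that share two members.
If their tie-breaking disagreed, activations in the combined market would leave too few agents to fill the seats.

\subsection{A Forced Favor}

Fix $\ell$ and $k$ as in Lemma~\ref{lem:bottom}.
The next lemma shows that one of the other three agents can decide a tie between the remaining two by listing one of their homes.

\begin{lemma}\label{lem:favor}
Name the members of $X\setminus\{k,\ell\}$ as $i,j,p$ in any order.
In market $\{i,j,\ell,p\}$, seat $d$ is in the menu of $j$ when the others report
\[
\ell:(c,d,a_i,a_k),\qquad i:(c,d,a_j),\qquad p:(d,c,a_p).
\]
\end{lemma}

The proof follows two chains in the market of all five agents.
In the first, $k$ activates $\ell$, who activates $i$. This puts $a_i$ in the menu of $\ell$.
In the second, $\ell$ skips his own home and activates $i$, who activates $j$.
Since $\ell$ must still obtain $a_i$, agent $j$ cannot.
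When $k$ becomes inactive, the mechanism can keep $j$ away from $a_i$ only by offering him $d$.

\subsection{Impossibility}

It remains to show that $i$ cannot have the influence that Lemma~\ref{lem:favor} gives him.
The outcome of the tie at $d$ would determine whether he himself obtains a seat.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be inactive and let $\ell$ report $(c,d,a_i,a_k)$.
Consider four profiles:
\[
\begin{array}{c|ccc}
 & i & j & p\\ \hline
P_1 & (c,d,a_p) & (d,c,a_j) & (d,c,a_p)\\
P_2 & (c,d,a_p) & (d,a_j) & (d,c,a_p)\\
P_3 & (c,d,a_j) & (d,a_j) & (d,c,a_p)\\
P_4 & (c,d,a_j) & (d,a_j) & (c,d,a_p)
\end{array}
\]
Consecutive profiles differ in the report of one agent, whose menu is therefore the same at both.

At $P_1$, agent $p$ receives $d$, by Lemma~\ref{lem:favor} with the names $j$ and $p$ exchanged.
Since $j$ lists $d$ first, $d$ is not in his menu.

At $P_2$, agent $j$ therefore receives no seat.
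Agent $\ell$ is last in $\{i,\ell,p\}$, so he is shut out by Lemma~\ref{lem:entry} with $x=j$.
The seats go to $i$ and $p$.

At $P_3$, agent $i$ therefore still receives a seat.
By Lemma~\ref{lem:favor}, agent $j$ receives $d$.
Hence $p$ receives no seat, and so he is shut out.

At $P_4$, agent $p$ is still shut out.
By Lemma~\ref{lem:bottom}(iii), agent $\ell$ is shut out in market $\{i,j,\ell\}$, and by Lemma~\ref{lem:entry} with $x=p$ he is shut out at $P_4$.
Lemma~\ref{lem:bottom}(iii) also shows that $\ell$ is shut out in market $\{j,\ell,p\}$, where he therefore receives $a_i$.
Thus $\ell$ activates $i$ at $P_4$, and $i$ is shut out by Lemma~\ref{lem:act}.

Only $i$, $\ell$, and $p$ list $c$ at $P_4$.
Seat $c$ is therefore unassigned although all three desire it, which contradicts stability.
\end{proof}

\subsection{Characterization}

In a TAU structure, five agents are tied at every object that is a home of none of them.
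The homes of two further agents can therefore serve as the seats.

\begin{corollary}\label{cor:tau}
A TAU structure is not solvable if some five agents each have a home and two objects are homes of none of these five.
In particular, it is not solvable if seven agents have homes.
\end{corollary}

\begin{corollary}\label{cor:char}
With at least seven agents, a priority structure that satisfies (A) and (B) is solvable if and only if it is strict or HET.
\end{corollary}

\begin{proof}
Strict and HET structures are solvable.
By the theorem of Ehlers and Westkamp, any other solvable structure is TAU.
Some agent $x$ has a home in it, since a structure in which all agents are always tied is HET.
Every $y\ne x$ is above $x$ at that home.
By (B), agent $y$ is below $x$ at another object, which is then a home of $y$.
All agents therefore have homes, contradicting Corollary~\ref{cor:tau}.
\end{proof}

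\section{The Scope of the Impossibility}\label{sec:scope}

This section considers three ways to avoid Theorem~\ref{thm:main}.
Limiting the number of agents with homes succeeds.
Requiring complete rankings, or tolerating a bounded number of swaps, does not.

\subsection{Three Agents With Homes}

Suppose that at most three agents have homes.
Call them $1$, $2$, and $3$, adding agents with empty lists if necessary.
The \textit{activation mechanism} has two stages.

First, the remaining agents choose in a fixed order, each taking his best available listed object, if there is one.
Second, each of $1$, $2$, and $3$ applies to the best available object on his list that has not rejected him, if there is one.
While two of them apply to the same object, the first applicable rule below makes one rejection.
\begin{enumerate}
\item[R1.] An agent who shares one of his homes with another applicant is rejected.
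\item[R2.] If agent $3$ shares an object with another applicant, he is rejected.
\item[R3.] If agents $1$ and $2$ share an object, then $1$ is rejected if $3$ is applying to a home of $1$, and $2$ is rejected otherwise.
\end{enumerate}
Each agent receives the object to which he is applying at the end, if any.

\begin{theorem}\label{thm:three}
In a TAU structure in which at most three agents have homes, the activation mechanism is strategy-proof and constrained efficient.
\end{theorem}

Rule R3 ensures that an agent whose home is occupied by $3$ loses the tie.
This prevents the cycle of Example~\ref{ex}, which is the only kind that could otherwise form.

\subsection{Complete Rankings}

In the job rotation model of \citet{YZ}, each agent has one home, no object is common, and everyone must receive an object.
Corollary~\ref{cor:tau} shows that, with seven or more agents, no solution exists for the same priorities once agents may decline positions.
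Enough vacant positions have the same effect.

\begin{proposition}\label{pro:complete}
Consider a TAU structure with at least five agents, all of whom have homes, and at least seven common objects.
No mechanism is strategy-proof and constrained efficient, even if every agent must list all objects.
\end{proposition}

\subsection{The Number of Swaps}

A designer might accept a mechanism that leaves only a few stable swaps.
In the worst case, however, their number grows linearly with the market.

\begin{proposition}\label{pro:linear}
There is a constant $\varepsilon>0$ with the following property.
In any TAU structure in which $h$ agents have homes, every stable and strategy-proof mechanism leaves at least $\varepsilon\lfloor h/7\rfloor$ disjoint stable swaps at some profile.
Carrying out all of them preserves stability.
\end{proposition}

The constant in my proof is very small, so the proposition is informative only about the rate of growth.

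\section{Conclusion}\label{sec:conclusion}

HET and TAU structures are mirror images, but their incentive properties differ.
Placing one agent first at each object is always compatible with strategy-proofness and constrained efficiency.
Placing one agent last is not, once seven agents are treated this way.
I close with the remaining questions, the implications for design, and the related literature.

\subsection{Future Directions}\label{sec:future}

My results do not decide the smallest markets.
Among the TAU structures that satisfy (A) and (B) and are not HET, three cases remain:
\begin{enumerate}
\item four agents;
\item five agents with at most one common object; and
\item the single structure with six agents and six objects.
\end{enumerate}
With six agents, any seventh object is common or is a second home of some agent, and Corollary~\ref{cor:tau} applies either way.
For TAU structures with at least two common objects, whether or not they satisfy (B), the only undecided case is that exactly four agents have homes.

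The mechanisms in this paper are deterministic.
I do not know whether a lottery over constrained efficient matches can be strategy-proof in the sense of stochastic dominance.

\subsection{Applications}

An organization whose rules contain the configuration of Theorem~\ref{thm:main} has to give up one of its goals.
The DA with a fixed tie-breaking order is stable and strategy-proof but leaves stable swaps.
Adding the stable improvement cycles of \citet{EE} restores constrained efficiency but allows manipulation.
A serial dictatorship is strategy-proof and efficient but ignores qualifications.
The theorem shows that a more elaborate tie-breaking rule cannot remove this choice.

\subsection{Connection to the Literature}

\citet{EE} show that, when priorities have ties, there may be no strategy-proof and constrained efficient mechanism.
\citet{APR} show that no strategy-proof mechanism Pareto improves on the DA with a given tie-breaking rule.
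Neither result decides which priority structures are solvable.

The closest paper is \citet{EW}.
The TAU type and the reduction to three types are theirs, and Corollary~\ref{cor:char} relies on their theorem.
Their negative result for TAU assumes strong group strategy-proofness.
That property excludes \textit{bossy} mechanisms, in which an agent can change what others receive without changing what he receives \citep{Papai}.
Theorem~\ref{thm:main} allows bossiness, and it weakens constrained efficiency to the absence of stable swaps.
Ehlers and Westkamp also exhibit solvable structures that violate (A) or (B).
Theorem~\ref{thm:three} is a result of that kind, included to locate the boundary of the impossibility.

\citet{YZ} give the positive result for job rotation discussed above.
Their variant of the TTC clears cycles by backward induction and is constrained efficient and weakly group strategy-proof.
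In their model every home is assigned, whereas my argument depends on homes that may be left empty.
\citet{Ergin} and \citet{Han} characterize the priorities, strict and weak respectively, under which stability is compatible with full Pareto efficiency.
That requirement is stronger than the one studied here.

Finally, the idea of leaving an agent inactive until his initial partner is claimed, and of following the resulting chains, comes from \citet{Doe}.
He uses it to construct a match in the agreeable core, and he traces the manipulability of that solution to bossiness.
I use none of his theorems.
Lemma~\ref{lem:arbiter} in the appendix is an elementary fact about impartial selection, a notion studied by \citet{HM}.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Omitted Proofs}\label{app}

Throughout the appendix, $[y]$ denotes the report $(c,d,a_y)$.

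\begin{proof}[\textbf{Proof of Lemma~\ref{lem:act}}]
Agent $x$ does not receive $a_x$ when he reports $(a_x)$, so $a_x$ is not in his menu.
Suppose a seat $s$ is in his menu, and let him report $(a_x,s)$.
He receives $s$ and desires $a_x$, so $u$ receives $a_x$.
Agent $u$ prefers $s$ to $a_x$.

Exchange their objects.
The same objects are assigned, and nobody desires an object that he did not desire before.
The new holder of $s$ is tied there with every member of $X$.
Nobody desires $a_x$, because only $x$ and $u$ list it.
The new match is therefore stable, so $x$ and $u$ have a stable swap, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:entry}}]
The menu of $u$ does not depend on his own report, so let him report $[x]$.
When $x$ is inactive, $u$ is shut out and receives $a_x$.
Thus $u$ activates $x$.
By Lemma~\ref{lem:act}, agent $x$ receives nothing when he reports one or both seats followed by $a_x$.
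He then desires $a_x$, so $u$ receives it.
Since $u$ lists both seats above $a_x$, he is shut out.
\end{proof}

\subsection*{Preparation for the proof of Lemma~\ref{lem:bottom}}

When all members of a triple $T$ make full reports in market $T$, exactly one of them receives no seat.
I say that he \textit{loses}.
An agent loses if and only if he is shut out, so whether he loses does not depend on which full report he makes.
A triple has at most one last agent.
The \textit{plain loser} of $T$ is the agent who loses when each $y\in T$ reports $[y]$.

\begin{lemma}\label{lem:arbiter}
Restrict the members of a triple to internal full reports.
Either one member is last, or the triple has an \emph{arbiter}: a member who never loses, whose report alone determines the loser, and who can make either of the others lose.
\end{lemma}

\begin{proof}
Call the members $1,2,3$.
Suppose each of them sometimes loses: agent $1$ against the reports $(r_2,r_3)$, agent $2$ against $(r_1',r_3')$, and agent $3$ against $(r_1'',r_2'')$.
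Consider the profile $(r_1',r_2'',r_3)$.
\begin{itemize}
\item If $1$ loses there, then both $1$ and $3$ lose at $(r_1'',r_2'',r_3)$.
\item If $2$ loses there, then both $1$ and $2$ lose at $(r_1',r_2,r_3)$.
\item If $3$ loses there, then both $2$ and $3$ lose at $(r_1',r_2'',r_3')$.
\end{itemize}
Each case is impossible, so some member, say $3$, never loses.

Fix the report of $3$.
A change in the report of $1$ does not affect whether $1$ loses, so it does not affect which of $1$ and $2$ loses.
The same holds for $2$.
Hence the report of $3$ determines the loser.
If the loser is always the same, he is last.
Otherwise $3$ is an arbiter.
\end{proof}

\begin{lemma}\label{lem:two}
Let $(x,w,u,v)$ be distinct agents.
Let $r_x$ be a report that does not list $a_w$, and let $r_u$ be a report that does not list $a_x$.
If $r_x=[x]$ or $r_u=[w]$, then the following statements are not both true.
\begin{enumerate}
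\item[(a)] Agent $u$ is shut out in market $\{x,u,v\}$ when $x$ reports $r_x$ and $v$ reports $[x]$.
\item[(b)] Agent $v$ is shut out in market $\{w,u,v\}$ when $w$ reports $[w]$ and $u$ reports $r_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose both are true.
Consider market $\{x,w,u,v\}$ with the reports
\[
x:r_x,\qquad w:[w],\qquad u:r_u,\qquad v:[x].
\]
By (b), agent $v$ activates $x$, so $x$ receives none of $c$, $d$, and $a_x$.
By (a) and Lemma~\ref{lem:entry}, applied to the entry of $w$, agent $u$ is shut out.
Hence $v$ and $w$ receive the seats.

If $r_x=[x]$, then $x$ desires $a_x$, which is unassigned.
If $r_u=[w]$, then (a) shows that $u$ activates $w$, so $w$ receives no seat.
Both are contradictions.
\end{proof}

When I apply Lemma~\ref{lem:two} to an ordered list of four agents, they take the roles of $(x,w,u,v)$ in that order.

\begin{lemma}\label{lem:four}
Every set $Y\subset X$ of four agents has a member who is last in all three triples of $Y$ that contain him.
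\end{lemma}

\begin{proof}
\textit{Claim: if $Y=\{x,w,u,v\}$ and $v$ is the plain loser of both $\{x,u,v\}$ and $\{w,u,v\}$, then $x$ is not the arbiter of $\{x,u,v\}$.}

Suppose that he is.
I examine the three triples that contain $v$.

\begin{enumerate}
\item \textit{The triple $\{w,u,v\}$.}
Some internal report of $x$ makes $u$ lose in $\{x,u,v\}$.
Apply Lemma~\ref{lem:two} to $(x,w,u,v)$, with this report for $x$ and $[w]$ for $u$.
It shows that $v$ is not shut out in $\{w,u,v\}$ when $w$ and $u$ both report $[w]$.
Let $v$ report $[v]$.
Agent $u$ does not lose at this profile, because he is not the plain loser and only his own report has changed.
Hence $w$ loses.
Since both $v$ and $w$ can lose, $u$ is the arbiter of this triple.
His report $[u]$ makes $v$ lose, and his report $[w]$ makes $w$ lose.

\item \textit{The triple $\{x,w,v\}$.}
Let $x$ and $w$ both report $[x]$, and let $v$ report $r\in\{[v],[w]\}$.
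Apply Lemma~\ref{lem:two} to $(u,x,w,v)$, with $[w]$ for $u$ and $[x]$ for $w$.
Statement (a) holds by item 1, so $v$ does not lose.
Next apply it to $(u,x,v,w)$, with $[u]$ for $u$ and $r$ for $v$.
Statement (a) again holds by item 1, so $w$ does not lose.
Hence $x$ is shut out in this triple when $w$ reports $[x]$ and $v$ reports $[v]$ or $[w]$.

\item \textit{The triple $\{x,u,v\}$.}
Apply Lemma~\ref{lem:two} to $(w,u,x,v)$, with $[x]$ for $w$ and $[u]$ for $x$.
Statement (a) holds by item 2.
Thus $v$ is not shut out in $\{x,u,v\}$ when $u$ and $x$ both report $[u]$.
Since $x$ is the arbiter, his report $[u]$ makes $u$ lose.
\end{enumerate}

Now consider market $Y$ with the reports
\[
x:[u],\qquad u:[w],\qquad w:[x],\qquad v:[v].
\]
By item 3, agent $u$ activates $w$.
By item 1, agent $w$ activates $x$.
By item 2, agent $x$ activates $u$.
Only $v$ can then receive a seat, although both seats must be assigned.
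This proves the claim.

To prove the lemma, let each $y\in Y$ report $[y]$ in market $Y$.
Exactly two members receive no seat.
By Lemma~\ref{lem:entry}, the plain loser of each of the four triples of $Y$ is one of these two.
Some agent $v$ is therefore the plain loser of two triples, which I write as $\{x,u,v\}$ and $\{w,u,v\}$.

By the claim and Lemma~\ref{lem:arbiter}, either $v$ is last in $\{x,u,v\}$ or $u$ is its arbiter.
In both cases $v$ is shut out there when $u$ and $x$ both report $[u]$.
Apply Lemma~\ref{lem:two} to $(u,w,v,x)$, with $[u]$ for $u$ and $[v]$ for $v$.
It shows that $x$ is not the plain loser of $\{x,w,v\}$.
Exchanging $x$ and $w$ in this argument shows that $w$ is not the plain loser either.

Thus $v$ is the plain loser of all three triples of $Y$ that contain him.
He is the arbiter of none of them, and by the claim neither is anyone else.
By Lemma~\ref{lem:arbiter}, he is last in all three.
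\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:bottom}}]
For $y\in X$, let $b(y)$ be the agent that Lemma~\ref{lem:four} provides for $X\setminus\{y\}$.

\textit{Part (i).}
Fix $y$, let $v=b(y)$, and let $U=X\setminus\{y,v\}$.
For each $u\in U$, agent $b(u)$ is $y$ or $v$.
Otherwise both $v$ and $b(u)$ would be last in $X\setminus\{y,u\}$.
Moreover, $b$ is constant on $U$.
If $b(u)=v$ and $b(u')=y$, then both $v$ and $y$ would be last in $X\setminus\{u,u'\}$.

Let $\ell\in\{y,v\}$ be this constant value.
A triple that contains $\ell$ omits some $u\in U$.
Since $\ell=b(u)$, he is last in it.

\textit{Part (ii).}
Take $k=b(\ell)$.

\textit{Part (iii).}
Let $r_z$ be the report of $z$, and suppose $\ell$ is not shut out.
Let $\ell$ report $[z]$.
If $z$ reported $(d,c,a_z)$ instead of $r_z$, then $x$ and $z$ would receive the seats by part (i).
Agent $z$ would receive $d$, since otherwise he and $x$ would have a stable swap.
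Thus $d$ is in the menu of $z$, and he also receives it under $r_z$.
Agent $\ell$ then receives $c$.
It follows that $x$ is shut out in $\{x,z,\ell\}$ when $z$ reports $r_z$ and $\ell$ reports $[z]$.

Choose a fourth agent $w\in X$, and note that $r_z$ does not list $a_w$.
By part (i), agent $\ell$ is shut out in $\{w,x,\ell\}$ when $w$ and $x$ both report $[w]$.
These two facts contradict Lemma~\ref{lem:two} for $(z,w,x,\ell)$, with $r_z$ for $z$ and $[w]$ for $x$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:favor}}]
Whenever they are not inactive, agents $i$, $k$, and $p$ report
\[
i:(c,d,a_j),\qquad k:(c,d,a_\ell),\qquad p:(d,c,a_p).
\]

\textit{Step 1: in market $X$, if $j$ reports $(d,c,a_i)$, then the menu of $\ell$ contains $a_i$ and no seat.}

Let $\ell$ report $(c,d,a_\ell,a_i)$, and let $j$ report either $(d,c,a_j)$ or $(d,c,a_i)$.
Agent $k$ is last in $\{i,j,k\}$, so by Lemma~\ref{lem:entry} he is shut out in market $\{i,j,k,p\}$.
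He receives $a_\ell$ there, and thus he activates $\ell$ in market $X$.
For both reports of $j$, the menu of $\ell$ therefore contains none of $c$, $d$, and $a_\ell$.
Since $\ell$ desires $a_\ell$, agent $k$ receives it.

First let $j$ report $(d,c,a_j)$.
Agent $k$ is last in $\{j,k,p\}$, so he also activates $\ell$ in market $\{j,k,\ell,p\}$.
Agent $\ell$ therefore receives $a_i$ in that market, and thus he activates $i$ in market $X$.
None of $i$, $k$, and $\ell$ receives a seat in market $X$, so $j$ receives one.

Now let $j$ report $(d,c,a_i)$.
He still receives a seat.
Only $j$ and $\ell$ list $a_i$, and $\ell$ receives none of his first three objects.
Hence $\ell$ receives $a_i$.

\medskip
For the rest of the proof, $\ell$ reports $(c,d,a_i,a_k)$.

\medskip
\textit{Step 2: in market $X$, the menu of $j$ contains none of $c$, $d$, $a_i$, and $a_j$.}

Agent $\ell$ is last in $\{k,\ell,p\}$, so he receives $a_i$ in that market.
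Thus he activates $i$ in market $\{i,k,\ell,p\}$, where $i$ consequently receives $a_j$.
Hence $i$ activates $j$ in market $X$, which excludes $c$, $d$, and $a_j$ from the menu of $j$.
If $j$ reports $(d,c,a_i)$, then $\ell$ receives $a_i$ by Step 1, so $j$ receives nothing.
This excludes $a_i$.

\medskip
\textit{Step 3: in market $\{i,j,\ell,p\}$, if $j$ reports $(d,a_i,a_j)$, then $\ell$ receives $a_i$.}

Consider these reports first in market $X$.
By Step 2, agent $j$ receives nothing.
He desires $a_i$ and $a_j$, so $\ell$ receives $a_i$ and $i$ receives $a_j$.
The seats go to $k$ and $p$.
By Lemma~\ref{lem:act}, agent $\ell$ does not activate $k$.
He is the only agent other than $k$ who lists $a_k$, and he lists both seats above it.
It follows that $\ell$ does not receive $a_k$ in market $\{i,j,\ell,p\}$.

By Remark~\ref{rem}(c), he receives a seat or $a_i$ in that market.
He is shut out in $\{i,j,\ell\}$ by Lemma~\ref{lem:bottom}(iii), and hence in $\{i,j,\ell,p\}$ by Lemma~\ref{lem:entry}.
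Therefore he receives $a_i$.

\medskip
\textit{Step 4: in market $\{i,j,\ell,p\}$, the menu of $j$ contains $d$.}

Let $j$ report $(d,c,a_j)$.
Agent $\ell$ is last in $\{i,j,\ell\}$, so he is shut out by Lemma~\ref{lem:entry}.
He is also last in $\{j,\ell,p\}$, so he activates $i$.
The seats go to $j$ and $p$, and thus the menu of $j$ contains a seat.

Suppose it does not contain $d$.
Then it contains $c$.
It does not contain $a_i$, since otherwise $j$ would receive $a_i$ in Step 3.
Let $j$ report $(a_i,c)$.
He receives $c$ and desires $a_i$, so $\ell$ receives $a_i$.
Each prefers the other's object.
After they exchange objects nobody desires $a_i$, and $\ell$ is tied with every member of $X$ at $c$.
They therefore have a stable swap, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:three}}]
An agent who chooses in the first stage cannot gain by misreporting.
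He is qualified for his object and desires only objects chosen before his turn.
By induction along the choosing order, any Pareto improvement leaves his assignment unchanged.
The first stage does not depend on the reports of $1$, $2$, and $3$, so it suffices to study the second stage.

Every rejection leaves a qualified applicant at the object.
Hence every desired object ends with a qualified holder, and the match is stable.
I use the following consequence of R3:
\begin{quote}
$(*)$ If $3$ is applying to a home of $y\in\{1,2\}$ when R3 is used, then $y$ is rejected.
\end{quote}

\textit{Constrained efficiency.}
Suppose a stable match $\nu$ Pareto dominates the outcome $\mu$.
Every desired object is assigned at $\mu$, so the agents who gain permute their objects.
The last agent to be rejected ends with nothing, or with an object to which nobody else has applied.
He is therefore not among those who gain.
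Thus two agents $x$ and $y$ swap, and the third agent $t$ is unaffected.

Agent $y$ was rejected from $\mu(x)$, and $x$ was rejected from $\mu(y)$.
Say that the rejection of $y$ came first.
At that time $x$ had not reached $\mu(x)$, so $t$ was a qualified applicant there.
Agent $t$ stayed until $x$ arrived and was then rejected.
Since $t$ desires $\mu(x)$ and $\nu$ is stable, $y$ is qualified for $\mu(x)$.

Both $t$ and $x$ have thus displaced a qualified applicant, which agent $3$ never does.
Hence $y=3$.
Agent $x$ was rejected from $\mu(y)$ while $t$ was at $\mu(x)$, so he was displaced by $3$.
It follows that $\mu(y)$ is a home of $x$.
Agent $3$ remains there, so by $(*)$ agent $x$ loses the tie with $t$ at $\mu(x)$, a contradiction.

\medskip
\textit{Strategy-proofness.}
Call a rejection \textit{forced} if it removes an agent from a home that he shares, or removes $3$ from an object that he shares with a qualified applicant.
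Rule R3 is used only when no forced rejection is available.
An available forced rejection stays available until it is made, and any two of them commute.
Their order therefore does not affect the outcome.

Fix an agent $x$ and the other two reports.
First make all the forced rejections that those two agents cause each other, and call the result the \textit{base position}.
I show that whether $x$ is rejected from an object $o$ to which he applies does not depend on the rest of his list.
He then receives his best listed object from a fixed set, which gives strategy-proofness.
Call an object \textit{empty} if it has no applicant.

\textit{Case 1: $\{x,y\}=\{1,2\}$.}
In the base position, $y$ and $3$ do not share an object.
If $o$ is empty, $x$ keeps it.
If $x$ is rejected at once, by R1 or R3, the base position is unchanged.

Otherwise $x$ is qualified for $o$ and displaces its applicant.
He can later lose $o$ only to $y$.
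If the displaced applicant is $y$, he never returns.
If it is $3$, then $y$ moves only when $3$ displaces him from one of his homes.
Agent $3$ then stays at that home, so $y$ cannot take $o$, by R1 or $(*)$.
Thus $x$ keeps $o$.
Every application of $x$ is therefore made against the base position.

\textit{Case 2: $x=3$, and $1$ and $2$ share an object $s$ in the base position.}
Both are qualified for $s$.
Agent $3$ is rejected from $s$ with no other change, so let $o\ne s$.
If $o$ is a home of $1$, then $1$ is rejected from $s$ and cannot take $o$, so $3$ keeps it.
Otherwise $2$ is rejected from $s$ and applies to his next available object $s'$, if he has one.

Hence $3$ loses $o$ exactly when $o=s'$ and $s'$ is a home of neither $1$ nor $2$.
After such a loss, $s$ and $s'$ have qualified applicants and all other objects are empty.
Agent $3$ is then still rejected from $s$ and still obtains any object other than $s$ and $s'$.

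\textit{Case 3: $x=3$, and $1$ and $2$ do not share an object in the base position.}
Agent $3$ keeps an empty object.
He is rejected, with no other change, from an object that has a qualified applicant.

The remaining possibility is that $o$ is a home of its applicant $y$, whom $3$ displaces.
Agent $3$ can lose $o$ only to the other agent $y'$.
By R1 and $(*)$, agent $y$ can displace $y'$ only from a home of $y'$.
Hence $3$ loses $o$ exactly when $y'$ is at one of his homes $o'$, the next available object of $y$ is $o'$, and the next available object of $y'$ is $o$.

This condition is symmetric in $o$ and $o'$, so when it holds, $3$ would also lose $o'$ from the base position.
After either loss, both objects have qualified applicants and all others are empty.
The objects that $3$ can obtain are again unchanged.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:complete}}]
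Suppose such a mechanism exists.
Choose a set $X$ of five agents, one home $a_x$ for each, and two common objects as seats.
Give each $x\in X$ a different one of five further common objects, denoted $z_x$.
For $x\notin X$, let $z_x$ be a home of $x$.
Extend each list allowed in Theorem~\ref{thm:main} to a complete ranking by appending $z_x$ and then the remaining objects in a fixed order.

At any such profile, let $B$ be the set of agents $x$ who desire $z_x$.
For $x\in B$, the object $z_x$ is held by some $y\neq x$.
Since $y$ ranks $z_y$ above $z_x$, he is also in $B$.
The members of $B$ therefore hold exactly the objects $z_x$ with $x\in B$.
Giving each his own $z_x$ makes all of them better off.
It also preserves stability, because nobody then desires any of these objects.
By constrained efficiency, $B$ is empty.

Now interpret $z_x$ as receiving nothing.
This defines a stable and strategy-proof mechanism on the domain of Theorem~\ref{thm:main}.
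Any stable swap for it is a stable swap for the original mechanism.
It therefore leaves none, contradicting the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:linear}}]
Form $\lfloor h/7\rfloor$ disjoint blocks, each consisting of seven agents and one home of each.
In every block, five agents draw their reports independently and uniformly from the $1100$ lists of at most four of the block's objects.
All other agents report the empty list.

Fix a block and the reports outside it.
Nobody outside the block lists its objects, so the mechanism induces a stable and strategy-proof mechanism on the block.
Theorem~\ref{thm:main} applies, with the homes of the block's other two agents as seats.
The block thus contains a stable swap with probability at least $\varepsilon=1100^{-5}$.

The expected number of blocks with a stable swap is at least $\varepsilon\lfloor h/7\rfloor$, so some profile has at least that many.
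Each agent lists only objects in his own block.
Carrying out one swap in each of these blocks therefore preserves stability.
\end{proof}

\end{document}
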